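\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\bx}{{\bs x}}
\newcommand{\by}{{\bs y}}
\newcommand{\bz}{{\bs z}}
\newcommand{\bw}{{\bs w}}
\newcommand{\bla}{{\bs\lambda}}
\newcommand{\bnu}{{\bs\nu}}
\newcommand{\bka}{{\bs\kappa}}
\newcommand{\Bh}{\widehat{\mc B}_{\bnu,\mu}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Bethe algebras and subvarieties of the Calogero-Moser space]
{Bethe algebras of arbitrary weight subspaces and subvarieties of the
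Calogero-Moser space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bethe algebra of the $\gln$ Gaudin model with formal
parameters on any weight subspace of any tensor product of irreducible
finite-dimensional modules. We identify it with the algebra of functions on an
explicit subvariety in the product of a Calogero-Moser space and the space of
parameters. It is free over the parameters for products of symmetric powers
and for products of exterior powers, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

The higher Hamiltonians of the $\gln$ Gaudin model generate a commutative
algebra called the Bethe algebra. It depends on twist parameters
$\la_1,\dots,\la_N$ and acts on the weight subspaces of a tensor product
$L_{\nu^1}(z_1)\otimes\dots\otimes L_{\nu^k}(z_k)$ of evaluation modules.
To solve the model, one wants to know the image of this action by generators
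and relations.

Suppose that the parameters are numbers, the $z_i$ are distinct, and the
$\la_j$ are all equal or all distinct. Then the image is described by finite
schemes of spaces of polynomials or quasi-exponentials, see \cite{MTV2},
\cite{MTV3}. A cyclic vector exists for every regular twist, see \cite{FFR}.

Formal parameters carry more information, since they record all collisions.
Mukhin, Tarasov and Varchenko \cite{MTV1} solved the problem with formal
parameters for the weight $(1,\dots,1)$ in $V^{\otimes N}$, where $V=\C^N$.
There the Bethe algebra is the center of the rational Cherednik algebra, and
also the algebra $\mc O_N$ of functions on the Calogero-Moser space $C_N$. For
other modules they noted a homomorphism from $\mc O_n$, $n=\sum|\nu^i|$, to the
Bethe algebra, which need not be injective or surjective, see
\cite[Remark 5.7]{MTV1} and \cite{MTV4}.

In this paper we remove the restrictions on the modules and on the weight.
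There are three main results.

First, we adjoin the parameters, which makes the homomorphism surjective, and
find its kernel for all $\nu^1,\dots,\nu^k$ and all weights, see Theorem
\ref{main}. The relations say that certain determinants on $C_n$ are divisible
by explicit polynomials. In general they have to be saturated with respect to
$\prod_{i<j}(z_i-z_j)$. For symmetric powers, and for exterior powers, no
saturation is needed and the Bethe algebra is free over $\C[\bz,\bla]$. Thus in
these cases the spectrum has a unique scheme-theoretic limit under every
collision of the parameters.

Second, on the whole of $V^{\otimes n}$, for any $n$ and $N$, we describe the
Bethe algebra with no parameters adjoined. Its spectrum is the reduced local
complete intersection $([Y,X]+1)P(X)=0$, where $(X,Y)\in C_n$ and $P$ is a
monic polynomial of degree $N$. For a single weight, with $\bla$ adjoined, we
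get a normal Cohen-Macaulay variety, see Theorem \ref{vector}. The
isomorphisms of \cite{MTV1} are a special case.

Third, we show that the natural extension of the freeness statement to all
irreducible modules is false, see Theorem \ref{nonflat}. We do not classify
the collections $\nu^1,\dots,\nu^k$ for which it holds.

The proofs of the first two theorems do not use the Bethe ansatz. We write each
weight subspace as a two-sided quotient of the Cherednik algebra, or a direct
summand of one. Then we replace it by a cyclic module built from the Tanisaki
ideals of \cite{DP}, \cite{T}, which has the same annihilator.

Several earlier works are close to ours. Bellamy \cite{B1}, \cite{B2} studied
Verma modules over the Cherednik algebra at fixed parameters, and related their
supports and the homomorphisms between them to Schubert cells. Hausel \cite{H}
showed that the analogous algebra of one irreducible module is free over the
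invariants of the twist, and considered limits of weight subspaces along one
line. Collisions of the $z_i$ are treated in \cite{S}, \cite{IKR} over moduli
spaces of stable curves, which remember the direction of a collision. Here the
base is the affine space itself.

Section \ref{sec center} relates the Bethe algebra to the center of the
Cherednik algebra. The main theorems are stated in Section \ref{sec main}.
Theorem \ref{main} is proved in Section \ref{sec proof}. Section \ref{sec cor}
contains the proof of Theorem \ref{vector} and two corollaries. The
counterexample is in Section \ref{sec ex}.

\section{Bethe algebra and modules over the center of the Cherednik algebra}
\label{sec center}

\subsection{The Bethe algebra}
Let $e_{ij}$ be the standard generators of $\gln$. For $g\in\gln$ set
$g(u)=\sum_{s\geq0}(g\otimes t^s)u^{-s-1}$, and let $\partial=d/du$. Define
\[
\mc D=\on{rdet}\bigl(\delta_{ij}(\partial-\la_i)-e_{ji}(u)\bigr)_{i,j=1}^N
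=\partial^N+\sum_{i=1}^NB_i(u)\partial^{N-i},\qquad
B_i(u)=\sum_{j\geq0}B_{ij}u^{-j},
\]
where $\on{rdet}(a_{ij})=\sum_\sigma(-1)^\sigma a_{1\sigma(1)}\cdots a_{N\sigma(N)}$.
The {\it Bethe algebra} $\mc B_N\subset U(\gln[t])[\bla]$ is generated by the
$B_{ij}$. Equivalently, it is generated by the coefficients of
\[
P(v)=\prod_{j=1}^N(v-\la_j)\qquad\text{and}\qquad
\Psi^{\mc B}=P(v)^{-1}\Bigl(v^N+\sum_{i=1}^NB_i(u)v^{N-i}\Bigr).
\]

Let $\bnu=(\nu^1,\dots,\nu^k)$ be partitions with at most $N$ parts, and let
$L_{\nu^i}$ be the corresponding irreducible $\gln$-modules. Set
$n_i=|\nu^i|$ and $n=\sum n_i>0$. For $\mu\in\mathbb Z_{\geq0}^N$ with
$|\mu|=n$, let
\[
\mc V_{\bnu,\mu}=(L_{\nu^1}\otimes\dots\otimes L_{\nu^k})_\mu\otimes\C[\bz,\bla],
\qquad \bz=(z_1,\dots,z_k),
\]
and let $d_{\bnu,\mu}$ be the dimension of the weight subspace. The algebra
$\mc B_N$ acts on $\mc V_{\bnu,\mu}$ through
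$g(u)\mapsto\sum_ig^{(i)}/(u-z_i)$. Denote by $\Bh$ the
$\C[\bz,\bla]$-algebra generated by its image.

Tensoring $L_{\nu^i}$ with a character replaces $\partial$ by
$\partial-c/(u-z_i)$ and does not change $\Bh$. So we lose nothing by
considering only polynomial modules.

Let $K=\on{diag}(\la_1,\dots,\la_N)$. For $S\subset\{1,\dots,n\}$ let
$A_S=\sum(-1)^\sigma\sigma$, the sum over the permutations of $S$. The next
lemma is a case of the Capelli identity of \cite{MTV5}.

\begin{lem}\label{capelli}
On $V^{\otimes n}$ with evaluation parameters $y_1,\dots,y_n$ we have
\begin{equation}\label{psiB}
\Psi^{\mc B}=\sum_S(-1)^{|S|}A_S\prod_{a\in S}(v-K^{(a)})^{-1}(u-y_a)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be anticommuting variables. Set
$\eta_i^a=\sum_j\xi_je_{ji}^{(a)}$ and
$\Lambda_i=\xi_i(\partial-\la_i)-\sum_a\eta_i^a/(u-y_a)$. Then
$\Lambda_1\cdots\Lambda_N=\xi_1\cdots\xi_N\mc D$ and
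$\eta_i^a\eta_l^a=-\xi_i\eta_l^a$.

Expand the product from the right. Suppose that $\Lambda_i$ multiplies a term
containing $\eta_l^a/(u-y_a)$. The summand produced by differentiating this
factor cancels the summand produced by $-\eta_i^a/(u-y_a)$. Hence we may move
$\partial$ to the right as a commuting variable, if we discard all terms in
which an index $a$ occurs twice.

Apply the terms with the set of indices $S$ to a basis vector
$\epsilon_{i_1}\otimes\dots\otimes\epsilon_{i_n}$. The index $a$ must come from
row $i_a$. If two of the $i_a$, $a\in S$, coincide, the result is zero, and
$A_S$ also kills the vector. Otherwise these rows give
$(-1)^{|S|}A_S\prod_{a\in S}(u-y_a)^{-1}$, and the other rows give
$P(v)/\prod_{a\in S}(v-\la_{i_a})$.
\end{proof}

\begin{cor}\label{reduced}
The algebra $\Bh$ has no nonzero nilpotents.
\end{cor}

\begin{proof}
The Bethe algebra is commutative, see \cite[Lemma 2.4]{MTV1}. At real
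$\bz,\bla$ the tensor product is a submodule of $V^{\otimes n}$ with real
$y_a$. The coefficients of \eqref{psiB} are then real symmetric matrices, so
they are simultaneously diagonalizable. Thus a nilpotent element vanishes at
all real points.
\end{proof}

\subsection{The Cherednik algebra and the Calogero-Moser space}
The {\it rational Cherednik algebra} $H$ is generated by the symmetric group
$\Sg_n$, commuting elements $x_1,\dots,x_n$, and commuting elements
$y_1,\dots,y_n$. Conjugation by $\Sg_n$ permutes the $x_a$ and the $y_a$, and
\[
[x_a,y_b]=s_{ab}\quad(a\ne b),\qquad [x_a,y_a]=-\sum_{b\ne a}s_{ab}.
\]
Let $\mc Z$ be the center of $H$, and let $e,e_-\in\C\Sg_n$ be the idempotents
of the trivial and the sign representations. We use the anti-automorphism
$\iota$ and the automorphism $\omega$ given by
\[
\iota:\ x_a\leftrightarrow y_a,\ \ \sigma\mapsto\sigma^{-1},\qquad
\omega:\ x_a\mapsto-x_a,\ \ y_a\mapsto y_a,\ \ \sigma\mapsto(-1)^\sigma\sigma.
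\]

The {\it Calogero-Moser space} $C_n$ consists of the pairs $(X,Y)$ of
$n\times n$ matrices with $\on{rk}([Y,X]+1)=1$, up to conjugation. It is a
smooth affine variety of dimension $2n$, see \cite{Wi}. Let $\mc O_n$ be its
algebra of regular functions.

\begin{thm}[\cite{EG}]\label{EG}
\begin{enumerate}
\item[(a)] Multiplication $\C[\bx]\otimes\C\Sg_n\otimes\C[\by]\to H$ is
bijective. The map $c\mapsto ce$ is an isomorphism $\mc Z\to eHe$.
\item[(b)] The irreducible $H$-modules are the modules
$E=He\otimes_{\mc Z}\chi$ for the characters $\chi$ of $\mc Z$. Each is the
regular representation of $\Sg_n$.
\item[(c)] Let $\Sg_{n-1}$ be the stabilizer of $1$. The map
$E\mapsto(x_1,y_1)|_{E^{\Sg_{n-1}}}$ induces an isomorphism
$\mc Z\simeq\mc O_n$. Under it $\prod_a(v-x_a)=\det(v-X)$ and
$\prod_a(u-y_a)=\det(u-Y)$.\qed
\end{enumerate}
\end{thm}

We identify $\mc Z$ with $\mc O_n$. By (b), $HeH=He_-H=H$. In particular,
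$eHe_-$ is an invertible $\mc Z$-module, with inverse $e_-He$.

\subsection{The determinants $T_r$}
For $r\geq0$ set
\begin{align*}
T_r(v)&=\det\Bigl(v-X-\sum_{j=1}^r(u_j-Y)^{-1}\Bigr),\\
T_r^\pm(u)&=\det\Bigl(u-Y\pm\sum_{j=1}^r(v_j-X)^{-1}\Bigr).
\end{align*}
These are power series in the $u_j^{-1}$, respectively the $v_j^{-1}$, with
coefficients in $\mc O_n[v]$, respectively $\mc O_n[u]$. They are shifts of the
tau-function of \cite{Wi}. For $S\subset\{1,\dots,n\}$ let
\[
\Phi_S=\sum_j\ \prod_{a\in S}(u_{j(a)}-y_a)^{-1},
\]
where $j$ runs over the injective maps $S\to\{1,\dots,r\}$.

\begin{lem}\label{Tr}
We have
\begin{equation}\label{Te}
T_r(v)\,e=\sum_{|S|\leq r}(-1)^{|S|}\prod_{a\notin S}(v-x_a)\ \Phi_S\,e.
\end{equation}
After renaming the variables, $\iota(T_r)=T_r^-$. After the substitution
$v_j\mapsto-v_j$, $\omega(T_r^-)=T_r^+$.
\end{lem}

\begin{proof}
For $f\in\C[\by]$ the defining relations give
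\begin{equation}\label{comm}
[x_b,f]=\sum_{a\ne b}\frac{f-s_{ab}(f)}{y_a-y_b}\,s_{ab}.
\end{equation}
It follows that for any polynomial $\phi$ there is an automorphism
$x_a\mapsto x_a+\phi(y_a)$ of $H$ fixing $\by$ and $\Sg_n$. Twisting an
irreducible module by it replaces $(X,Y)$ by $(X+\phi(Y),Y)$. Hence
\[
\det(v-X-\phi(Y))=\prod_a(v-x_a-\phi(y_a)).
\]
Both sides are polynomial in the coefficients of $\phi$, so we may take
$\phi(y)=\sum_j(u_j-y)^{-1}$. In the same way
$T_r^\pm=\prod_a(u-y_a\pm\sum_j(v_j-x_a)^{-1})$. This proves the last two
claims.

Let $e_b$ be the symmetrizer of $\{1,\dots,b\}$, and let
$S\subset\{1,\dots,b-1\}$. By \eqref{comm}, $[x_b,\Phi_S]e_b$ is the sum of
those terms of $\Phi_S\phi(y_b)e_b$ in which some $u_j$ occurs twice. Therefore
\[
\Phi_S\,(v-x_b-\phi(y_b))\,e_b=\bigl((v-x_b)\Phi_S-\Phi_{S\cup\{b\}}\bigr)e_b.
\]
Since $e_{b-1}$ commutes with $v-x_b-\phi(y_b)$, formula \eqref{Te} follows by
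multiplying the factors one at a time.
\end{proof}

Let $\Psi^C=\det(1-(v-X)^{-1}(u-Y)^{-1})$. This is $T_1/T_0$ with $u_1=u$, so
\begin{equation}\label{psie}
\Psi^Ce=\Bigl(1-\sum_a(v-x_a)^{-1}(u-y_a)^{-1}\Bigr)e.
\end{equation}
The coefficients of $\Psi^C$ generate $\mc O_n$, see \cite[Lemma 4.1]{MTV1}.
Moreover,
\begin{equation}\label{psiZ}
\Psi^C=\sum_S(-1)^{|S|}\prod_{a\in S}(v-x_a)^{-1}\,A_S\prod_{a\in S}(u-y_a)^{-1}.
\end{equation}
Indeed, the right side is the universal central polynomial of
\cite[Theorem 2.5]{MTV1} divided by $\prod_a(v-x_a)\prod_a(u-y_a)$, so it is
central. Since $A_Se=0$ for $|S|\geq2$, the two sides agree after
multiplication by $e$.

\subsection{The modules $[M,W]$}
An {\it $x$-module} is a module over $\C[\bx]\rtimes\Sg_n$, and a
{\it $y$-module} is a module over $\C[\by]\rtimes\Sg_n$. We regard $x$-modules
as right modules by means of $\sigma\mapsto\sigma^{-1}$. For an $x$-module $M$
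and a $y$-module $W$ define the $\mc Z$-module
\[
[M,W]=M\otimes_{\C[\bx]\rtimes\Sg_n}H\otimes_{\C[\by]\rtimes\Sg_n}W.
\]
As a vector space it is the space of coinvariants $(M\otimes W)_{\Sg_n}$. Hence
it is exact in $M$ and in $W$. Note that
\begin{gather*}
[\C[\bx],\C[\by]]=eHe\simeq\mc Z,\qquad
[\C[\bx],\C[\by]\otimes\sgn]=eHe_-,\\
[\C[\bx]\otimes\sgn,\C[\by]\otimes\sgn]=e_-He_-\simeq\mc Z.
\end{gather*}

Let $M_\mu=(V^{\otimes n})_\mu\otimes\C[\bla]$, with $x_a$ acting as $K^{(a)}$.
Split $\{1,\dots,n\}$ into blocks $S_1,\dots,S_k$ of sizes $n_1,\dots,n_k$.
Write $U_\kappa$ for the Specht module of a partition $\kappa$, and set
\[
W_\bnu=\on{Ind}_{\Sg_{n_1}\times\dots\times\Sg_{n_k}}^{\Sg_n}
(U_{\nu^1}\otimes\dots\otimes U_{\nu^k})\otimes\C[\bz].
\]
This is a $y$-module in which $y_a$, $a\in S_i$, acts on the inducing subspace
as $z_i$.

\begin{prop}\label{tau}
We have $[M_\mu,W_\bnu]=\mc V_{\bnu,\mu}$, and $\Psi^C$ acts on this space as
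$\Psi^{\mc B}$. Hence there is a surjective homomorphism of
$\C[\bz,\bla]$-algebras
\[
\tau:\ \mc O_n[\bz,\bla]\to\Bh,\qquad\Psi^C\mapsto\Psi^{\mc B},
\]
whose kernel is the annihilator of $[M_\mu,W_\bnu]$.
\end{prop}

\begin{proof}
By Schur-Weyl duality,
$(V^{\otimes n}\otimes W_\bnu)_{\Sg_n}=(\otimes_iL_{\nu^i})\otimes\C[\bz]$,
and the action of $g(u)$ is induced by $\sum_ag^{(a)}\otimes(u-y_a)^{-1}$.
Compare \eqref{psiB} with \eqref{psiZ}.
\end{proof}

\section{Bethe algebras and subvarieties of the Calogero-Moser space}
\label{sec main}

\subsection{The equations}
Write $a_+=\max(a,0)$. For a partition $\kappa$ let $\kappa'$ be its transpose,
and let $c_r(\kappa)=\sum_j(\kappa_j-r)_+$ be the number of boxes outside the
first $r$ columns. For $r=0,\dots,n$ consider the conditions
\begin{align}
\textstyle\prod_{j=1}^N(v-\la_j)^{(\mu_j-r)_+}\quad&\text{divides}\quad T_r(v),
\label{E1}\\
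\textstyle\prod_{i=1}^k(u-z_i)^{c_r(\nu^i)}\quad&\text{divides}\quad T_r^-(u),
\label{E2}\\
\textstyle\prod_{i=1}^k(u-z_i)^{c_r((\nu^i)')}\quad&\text{divides}\quad T_r^+(u).
\label{E3}
\end{align}
Each divisor is monic, so each condition means that all coefficients of a
remainder vanish. Let $J_\mu$, $J^-$, $J^+$ be the ideals generated by these
coefficients for \eqref{E1}, \eqref{E2}, \eqref{E3}, respectively. Set
$\Delta=\prod_{i<j}(z_i-z_j)$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] For all $\bnu$ and $\mu$, the map $\tau$ identifies $\Bh$ with the
algebra of regular functions on a reduced closed subscheme of
$C_n\times\C^k\times\C^N$. Its ideal is
\[
\ker\tau=\{f\ |\ \Delta^pf\in J_\mu+J^-+J^+\ \text{for some }p\geq 0\}.
\]
The algebra $\Bh[\Delta^{-1}]$ is free of rank $d_{\bnu,\mu}$ over
$\C[\bz,\Delta^{-1},\bla]$.
\item[(ii)] If all $L_{\nu^i}$ are symmetric powers of $V$, then
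$\ker\tau=J_\mu+J^-$. If all are exterior powers, then $\ker\tau=J_\mu+J^+$.
In both cases $\Bh$ is free of rank $d_{\bnu,\mu}$ over $\C[\bz,\bla]$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proved in Section \ref{sec proof}.

\subsection{Tensor powers of the vector representation}
Let $\bar{\mc B}_{N,n}$ be the image of $\mc B_N$ in the endomorphisms of
$V^{\otimes n}\otimes\C[z_1,\dots,z_n,\bla]$. Let $\mc B_\mu$ be the algebra
generated by $\mc B_N$ and $\la_1,\dots,\la_N$ on the subspace of weight $\mu$.
We identify $\C[\bla]^{\Sg_N}$ with the functions on the space $\C^N$ of monic
polynomials $P$ of degree $N$.

\begin{thm}\label{vector}
\begin{enumerate}
\item[(i)] The algebra $\bar{\mc B}_{N,n}$ is the algebra of regular functions on
\[
\{(X,Y,P)\in C_n\times\C^N\ |\ ([Y,X]+1)P(X)=0\}.
\]
This variety is a local complete intersection of codimension $n$. Its ideal is
generated by the coefficients of the negative powers of $v$ in $P(v)\Psi^C$.
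\item[(ii)] We have $\mc B_\mu=\mc O_n[\bla]/J_\mu$. This is a normal
Cohen-Macaulay domain, free of rank $n!/\prod_j\mu_j!$ over
$\C[\bz]^{\Sg_n}\otimes\C[\bla]$.
\end{enumerate}
\end{thm}

Theorem \ref{vector} is proved in Section \ref{sec cor}.

For $n=N$ and $\mu=(1,\dots,1)$, condition \eqref{E1} says only that
$\det(v-X)=P(v)$. Then $\mc O_N$ embeds in $\mc B_\mu$, and its image is the
image of $\mc B_N$. This is \cite[Theorem 4.3]{MTV1}.

\subsection{Failure of freeness}
One cannot drop the localization from the freeness statement in Theorem
\ref{main}(i).

\begin{thm}\label{nonflat}
Let $N=6$, $\mu=(13,\dots,13)$, and
\[
\nu^1=(10,8,5,5,2,0),\qquad\nu^2=(7,7,7,0,0,0),\qquad\nu^3=(9,8,5,4,1,0).
\]
Then $\Bh$ is not flat over $\C[\bz,\bla]$.
\end{thm}

Theorem \ref{nonflat} is proved in Section \ref{sec ex}.

\section{Proof of Theorem \ref{main}}\label{sec proof}

We use the following observation repeatedly. Suppose that two
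$\mc Z[\bz,\bla]$-modules are torsion free over $\C[\bz,\bla]$ and become
isomorphic over $\C(\bz,\bla)$. Then they have the same annihilator.

\subsection{Tanisaki ideals}
Let $m=(m_1,\dots,m_l)$ be nonnegative integers with sum $n$, let
$\bw=(w_1,\dots,w_l)$ be variables, and set
$D_r(v)=\prod_j(v-w_j)^{(m_j-r)_+}$. Let $I_m\subset\C[\bx,\bw]$ be the ideal
expressing the conditions
\[
D_{|S|}(v)\quad\text{divides}\quad\prod_{a\notin S}(v-x_a),\qquad
S\subset\{1,\dots,n\}.
\]
Set $R_m=\C[\bx,\bw]/I_m$ and $R_m^0=R_m/(\bw)$.

At $\bw=0$ we get the Tanisaki ideal. By \cite{DP}, \cite{T}, \cite{GP}, the
graded algebra $R_m^0$ is isomorphic as an $\Sg_n$-module to the permutation
module on $\Sg_n/\prod_j\Sg_{m_j}$. So if $m$ is a partition, $R^0_m$ contains
$U_m$ once, and all its other summands $U_\kappa$ have $\kappa>m$ in the
dominance order. The next lemma is known, see \cite{AH}.

\begin{lem}\label{tanisaki}
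The algebra $R_m$ is free over $\C[\bw]$. Over $\C(\bw)$ it is the algebra of
functions on the $\Sg_n$-orbit of the point having $m_j$ coordinates equal
to $w_j$.
\end{lem}

\begin{proof}
By the graded Nakayama lemma, $R_m$ is generated over $\C[\bw]$ by
$n!/\prod m_j!$ elements. The orbit has this many points, and they all satisfy
the relations.
\end{proof}

Let $J_m$, $J_m^\pm\subset\mc Z[\bw]$ be the ideals expressing that $D_r$
divides $T_r$, respectively $T_r^\pm$, for $r=0,\dots,n$. Replacing $\bx$ by
$\by$, we also regard $R_m$ as a $y$-module.

\begin{prop}\label{key}
For all $M$ and $W$ we have
\begin{align*}
[R_m,W]&=[\C[\bx],W]\otimes_{\mc Z}\mc Z[\bw]/J_m,\\
[M,R_m]&=[M,\C[\by]]\otimes_{\mc Z}\mc Z[\bw]/J_m^-,\\
[M,R_m\otimes\sgn]&=[M,\C[\by]\otimes\sgn]\otimes_{\mc Z}\mc Z[\bw]/J_m^+.
\end{align*}
\end{prop}

\begin{proof}
Extend scalars to $\C[\bw]$. The first formula follows from $J_m\,eH=eI_mH$.
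The other two follow from the images of this equality under $\iota$ and
$\omega\iota$, see Lemma \ref{Tr}. Since $HeH=H$, it suffices to prove that
\[
J_m\,e=eI_mHe.
\]
The inclusion $\subset$ follows from \eqref{Te}, because $D_r$ divides
$D_{|S|}$ for $|S|\leq r$.

Write each element of the commutative algebra
$\mathsf P=\C[\bx,\by,\bw]^{\Sg_n}$ with $\bx$ to the left of $\by$ and
multiply it by $e$. This identifies $\mathsf P$ with $eHe$ as a vector space,
and the ideal $\mathsf I=(I_m\C[\bx,\by,\bw])^{\Sg_n}$ with $eI_mHe$. The two
multiplications agree up to terms of lower degree in $\by$. By induction on
this degree, it is enough to show that $\mathsf I$ is generated in $\mathsf P$
by elements of $J_me$ that are homogeneous in $\by$.

For $f_1,\dots,f_r\in\C[x,y]$ set
\[
G(f_1,\dots,f_r)=\sum_{a_1,\dots,a_r}\ \prod_{j=1}^rf_j(x_{a_j},y_{a_j})
\prod_{a\notin\{a_1,\dots,a_r\}}(v-x_a)\ \in\mathsf P[v],
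\]
where the $a_j$ are distinct. The coefficient of $\prod_{j=1}^ru_j^{-p_j-1}$ in
\eqref{Te} is $(-1)^rG(y^{p_1},\dots,y^{p_r})$. Let $\mathsf I'$ be the ideal
of $\mathsf P$ generated by the coefficients of the remainders of these
polynomials modulo $D_r$. These generators lie in $J_me$ and are homogeneous in
$\by$. We show that $\mathsf I\subset\mathsf I'$.

Splitting off the sum over $a_1$ gives
\begin{multline*}
vG(f_1,f_2,\dots,f_r)-G(xf_1,f_2,\dots,f_r)\\
=\Bigl(\sum_af_1(x_a,y_a)\Bigr)G(f_2,\dots,f_r)
-\sum_{j=2}^rG(f_2,\dots,f_1f_j,\dots,f_r).
\end{multline*}
Also $G$ is symmetric in its arguments, and $D_r$ divides $D_{r-1}$. By
induction on $r$, and then on the total degree in $x$, every
$G(f_1,\dots,f_r)$ is divisible by $D_r$ modulo $\mathsf I'$.

The ideal $\mathsf I$ is spanned by the symmetrizations of products $\rho f$.
Here $\rho$ is a coefficient of the remainder of $\prod_{a>r}(v-x_a)$ modulo
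$D_r$, and we may assume that $f$ is symmetric in the pairs $(x_a,y_a)$, $a>r$.
Multi-symmetric polynomials are generated by power sums, see \cite{We}. Hence
$f$ is a $\mathsf P$-linear combination of monomials in $x_a,y_a$, $a\leq r$.
The symmetrization of $\rho$ times such a monomial is proportional to a
coefficient of the remainder of some $G(f_1,\dots,f_r)$. Therefore it lies in
$\mathsf I'$.
\end{proof}

\subsection{Proof of part (ii)}
Consider $R_\mu$ with $\bw=\bla$, and $R_m$ with $m=(n_1,\dots,n_k)$ and
$\bw=\bz$. By Lemma \ref{tanisaki}, $R_\mu$ is isomorphic to $M_\mu$ over
$\C(\bla)$.

For symmetric powers, $R_m$ is isomorphic to $W_\bnu$ over $\C(\bz)$, and
$J_m^-=J^-$. Proposition \ref{key} gives
\[
[R_\mu,R_m]=\mc Z[\bz,\bla]/(J_\mu+J^-).
\]
Over $\C[\bz,\bla]$ the left side is a graded direct summand of
$R_\mu\otimes R_m$, so it is free. Over $\C(\bz,\bla)$ it is isomorphic to
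$\mc V_{\bnu,\mu}$. Hence its rank is $d_{\bnu,\mu}$ and its annihilator is
$\ker\tau$.

For exterior powers, let $Q=\mc Z[\bz,\bla]/(J_\mu+J^+)$. In the same way the
module
\[
[R_\mu,R_m\otimes\sgn]=eHe_-\otimes_{\mc Z}Q
\]
is free of rank $d_{\bnu,\mu}$ over $\C[\bz,\bla]$ and has annihilator
$\ker\tau$. It is an invertible $Q$-module. Therefore $\ker\tau=J_\mu+J^+$, and
$Q$ is a direct summand of a finite sum of its copies. By the Quillen-Suslin
theorem, $Q$ is free over $\C[\bz,\bla]$. The ranks agree because an invertible
module over a finite-dimensional commutative algebra is free.\qed

\subsection{Two lemmas on the modules $W_\bka$}
In this and the next subsection we extend scalars from $\C[\bz]$ to
$F=\C[\bz,\Delta^{-1}]$, and write $\mc Z_F=\mc Z\otimes F$. Let
$\bka=(\kappa^1,\dots,\kappa^k)$ run over all sequences of partitions with
$|\kappa^i|=n_i$. We order them by dominance in each component.

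\begin{lem}\label{separate}
There exists $\theta\in\mc Z_F$ that acts on all modules $[M,W_\bka]$ by
numbers $\theta_\bka\in\C$, which are independent of $M$ and pairwise distinct.
\end{lem}

\begin{proof}
By \eqref{psiZ}, $\Psi^C\prod_a(u-y_a)$ is a polynomial in $u$. Divide it by
$\prod_l(u-z_l)^{n_l}$ and expand at $u=z_i$. Let $\theta_{ij}\in\mc Z_F$ be
the coefficient of $v^{-j}(u-z_i)^{-j}$.

Apply this quotient to $1\otimes w\in H\otimes_{\C[\by]\rtimes\Sg_n}W_\bka$,
where $w$ lies in the inducing subspace. The term labeled by $S$ is
$O(v^{-|S|})$ and has a pole of order at most $|S\cap S_i|$ at $z_i$. Hence
\[
\theta_{ij}(1\otimes w)=1\otimes(-1)^j\sum_{S\subset S_i,\ |S|=j}A_Sw
=a_j(\kappa^i)(1\otimes w).
\]
Here $a_j(\kappa^i)$ is a number, because the sum is central in $\C\Sg_{n_i}$.
The vectors $1\otimes w$ generate the module, so $\theta_{ij}$ acts by this
number.

The numbers $a_j(\kappa)$ determine $\kappa$. Indeed, let $p=|\kappa|$. By
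Lemma \ref{capelli}, the operator $\mc D$ for $\mathfrak{gl}_p$ acts on
$L_\kappa(0)$ at $\bla=0$ as $\sum_ja_j(\kappa)u^{-j}\partial^{p-j}$. On the
highest vector it acts as $(\partial-\kappa_1/u)\cdots(\partial-\kappa_p/u)$,
and the kernel of this operator is spanned by the functions $u^{\kappa_j+p-j}$.
So we can take for $\theta$ a generic linear combination of the $\theta_{ij}$.
\end{proof}

Let $m$ be the list of all the parts $\nu^i_j$. Let $R(\bnu)$ be the $y$-module
obtained from $R_m$ by substituting $z_i$ for the variable attached to
$\nu^i_j$. This substitution turns $J^-_m$ into $J^-$. For the transposed
partitions $\bnu'$ it turns $J^+_m$ into $J^+$.

\begin{lem}\label{filtration}
The module $R(\bnu)$ has a finite filtration with quotients $W_\bka$, where
$W_\bka$ occurs $\prod_i[R^0_{\nu^i}:U_{\kappa^i}]$ times. In particular, only
$\bka\geq\bnu$ occur, and $\bnu$ occurs once.
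\end{lem}

\begin{proof}
In $R(\bnu)$ we have $\prod_a(u-y_a)=\prod_i(u-z_i)^{n_i}$, and $\Delta$ is
invertible. So $R(\bnu)$ is induced from its direct factor $R'$ on which
$y_a-z_i$ is nilpotent for all $i$ and $a\in S_i$. By Lemma \ref{tanisaki},
$R'$ is projective over $F$ of rank $\prod_i\dim R^0_{\nu^i}$.

For $a\notin S_i$, the element $u-y_a$ of $R'[u]$ is invertible modulo every
power of $u-z_i$. So for $S\subset S_i$ the product
$\prod_{a\in S_i\setminus S}(u-y_a)$ is divisible by $(u-z_i)^{c_{|S|}(\nu^i)}$.
Thus $R'$ is a quotient of $F\otimes\bigotimes_iR^0_{\nu^i}$, written in the
variables $y_a-z_i$. The ranks agree, so these modules are isomorphic. Filter
by the degree in the $y_a-z_i$ and induce.
\end{proof}

\subsection{Proof of part (i)}
Let $\mc G=[\C[\bx],W_\bnu]$. We claim that
\begin{equation}\label{cyclic}
\mc G\simeq\mc Z_F/(J^-+J^+).
\end{equation}
For fixed $\bz$, the cyclicity of this module goes back to \cite{B1}.

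By Proposition \ref{key}, $\mc Z_F/J^-=[\C[\bx],R(\bnu)]$. By Lemmas
\ref{separate} and \ref{filtration}, this module is the direct sum of the
generalized eigenspaces of $\theta$, and the one with eigenvalue $\theta_\bnu$
is isomorphic to $\mc G$. Hence
\[
\mc G\simeq\mc Z_F/(J^-,\theta-\theta_\bnu).
\]
Moreover, $J^-$ contains a product of factors $\theta-\theta_\bka$ with
$\bka\geq\bnu$, in which $\bnu$ occurs once.

The module $R(\bnu')\otimes\sgn$ is filtered by modules $W_\bka$ with
$\bka\leq\bnu$, and $\bnu$ occurs once. Since
$\mc Z_F/J^+=[\C[\bx]\otimes\sgn,R(\bnu')\otimes\sgn]$, the ideal $J^+$
contains the corresponding product of factors $\theta-\theta_\bka$. The
greatest common divisor of the two products is $\theta-\theta_\bnu$, so this
element lies in $J^-+J^+$. Finally, $J^+$ annihilates
$[\C[\bx],R(\bnu')\otimes\sgn]$, and hence its subquotient $\mc G$. This proves
\eqref{cyclic}.

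The module $[R_\mu,W_\bnu]$ is free over $\C[\bz,\bla]$, and over
$\C(\bz,\bla)$ it is isomorphic to $\mc V_{\bnu,\mu}$. So its annihilator is
$\ker\tau$. By Proposition \ref{key} and \eqref{cyclic}, after inverting
$\Delta$ it becomes $\mc Z_F[\bla]/(J_\mu+J^-+J^+)$. Together with Corollary
\ref{reduced}, this proves part (i).\qed

\begin{rem}
The saturation is needed already for $N=2$, $\bnu=((2),(1,1))$, $\mu=(2,2)$. At
$\bz=0$ the relations \eqref{E1}--\eqref{E3} follow from those for the single
partition $(2,2)$, so they hold on $L_{(2,2)}(0)$. But the tensor product at
$\bz=0$ is $L_{(3,1)}(0)$, and the two supports are disjoint by Lemma
\ref{separate}.
\end{rem}

\section{Proof of Theorem \ref{vector} and corollaries}\label{sec cor}

\subsection{Proof of Theorem \ref{vector}}
Here $W_\bnu=\C[\by]\rtimes\Sg_n$. The space $[M,W_\bnu]$ is a right
$H$-module, and $[M,\C[\by]]=[M,W_\bnu]\,e$. Since $HeH=H$, these two modules
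have the same annihilator. So we may replace $W_\bnu$ by $\C[\by]$.

(i) Extend scalars to $\C[\bla]^{\Sg_N}$ and let
$R_P=\C[\bx]/(P(x_1),\dots,P(x_n))$. This $x$-module is free of rank $N^n$ over
$\C[\bla]^{\Sg_N}$, and over $\C(\bla)$ it is isomorphic to $\oplus_\mu M_\mu$.
Hence
\[
\bar{\mc B}_{N,n}\simeq[R_P,\C[\by]]=eHe/eP(x_1)He.
\]
This algebra is reduced by Corollary \ref{reduced}. It is finite and free over
$\C[\by]^{\Sg_n}\otimes\C[\bla]^{\Sg_N}$, so it has pure dimension $n+N$.

By \eqref{psie}, the coefficient of $v^{-i-1}u^{-j-1}$ in $P(v)\Psi^Ce$ is
$-\sum_aP(x_a)x_a^iy_a^je$. The algebra $\C[\bx,\by]^{\Sg_{n-1}}$ is generated
by $x_1,y_1$ over $\C[\bx,\by]^{\Sg_n}$. By the induction on the degree in
$\by$ used for Proposition \ref{key}, these coefficients generate $eP(x_1)He$.

Let $e'$ be the symmetrizer of $\Sg_{n-1}$. Our ideal is the image of the map
$e'He\to eHe$, $h\mapsto eP(x_1)h$. By Theorem \ref{EG}, $e'He$ is a vector
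bundle of rank $n$ with fibers $E^{\Sg_{n-1}}$. So the ideal is locally
generated by $n$ elements, and $n$ is its codimension. Its zeros are the points
where $eP(x_1)$ vanishes on $E^{\Sg_{n-1}}$. On this space
$ne=1+\sum_{a>1}s_{1a}=[Y,X]+1$.

(ii) By Proposition \ref{key},
$\mc B_\mu\simeq[R_\mu,\C[\by]]=\mc Z[\bla]/J_\mu$. By Chevalley's theorem this
module is free over $\C[\by]^{\Sg_n}\otimes\C[\bla]$, of the same rank as
$R_\mu$. In particular, $\mc B_\mu$ is Cohen-Macaulay and flat over $\C[\bla]$.

We use Bellamy's theorem \cite{B1}: for an irreducible $x$-module $M$, the
quotient of $\mc Z$ by the annihilator of the Verma module
$M\otimes_{\C[\bx]\rtimes\Sg_n}H$ is a polynomial algebra in $n$ variables.

Let $\bla^0$ have at most one pair of equal coordinates. Apply Lemmas
\ref{separate} and \ref{filtration} with $\bx$ and $\by$ interchanged. If $m$
has at most two parts, then $R^0_m$ is multiplicity free. So the fiber of
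$\mc B_\mu$ at $\bla^0$ is a direct sum of modules $[M,\C[\by]]$ with $M$
irreducible, that is, a product of polynomial algebras. Thus $\mc B_\mu$ is
smooth outside a set of codimension two, and it is normal by Serre's criterion.
For distinct $\la^0_j$ the product has one factor. By flatness, $\mc B_\mu$ is
a domain.\qed

\subsection{Corollaries}

\begin{cor}
The algebra $\mc B_\mu$ is a maximal commutative algebra of operators on the
space of $\Sg_n$-invariants in $(V^{\otimes n})_\mu\otimes\C[\bz,\bla]$.
\end{cor}

\begin{proof}
This space is $[M_\mu,\C[\by]]$. It is a finitely generated torsion free module
of rank one over the normal domain $\mc B_\mu$. So its endomorphism algebra is
$\mc B_\mu$.
\end{proof}

\begin{cor}\label{fibers}
Let $(\bz^0,\bla^0)\in\C^k\times\C^N$. Assume that the $z_i^0$ are distinct, or
that $\bnu$ is as in Theorem \ref{main}(ii). Then the regular representation of
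the fiber of $\Bh$ at this point has a filtration whose associated graded
module is the fiber of $\mc V_{\bnu,\mu}$.
\end{cor}

\begin{proof}
By Section \ref{sec proof}, the regular representation is the fiber of
$[R_\mu,W]$, where $W$ is $W_\bnu$, $R_m$ or $R_m\otimes\sgn$. The fibers of
$R_\mu$ and $W$ have the same characters as those of $M_\mu$ and $W_\bnu$, since
this is so generically. The fibers of $M_\mu$ and $W_\bnu$ are semisimple,
because the $x_a$, respectively the $y_a$, are diagonalizable on them. Now use
the exactness of $[M,W]$.
\end{proof}

For the weight $(1,\dots,1)$ in $V^{\otimes N}$, this regular representation is
the module $\mc V_{\bs1}(\bs a^0,\bs b^0)$ of \cite{MTV1}. So Corollary
\ref{fibers} relates it to the tensor product at all values of the parameters,
a question raised in \cite[Remark 5.5]{MTV1}.

\section{Example $N=6$}\label{sec ex}

In this section we prove Theorem \ref{nonflat}.

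\subsection{The space of invariants}
Let $\mc I$ be the space of singular vectors of weight $\mu$ in
$L_{\nu^1}\otimes L_{\nu^2}\otimes L_{\nu^3}$. Let $\mc A$ be the
$\C[\bz]$-algebra generated by the $B_{ij}$ on $\mc I\otimes\C[\bz]$ at
$\bla=0$. It is graded by the degree in $\bz$, and $\deg B_{ij}=j-i$.

\begin{lem}\label{reduction}
If $\Bh$ is flat over $\C[\bz,\bla]$, then $\mc A$ is a graded free
$\C[\bz]$-module of rank $\dim\mc I$.
\end{lem}

\begin{proof}
The algebra $\Bh/(\bla)$ is flat over $\C[\bz]$. So it embeds in its
localization, which is $[R^0_\mu,W_\bnu][\Delta^{-1}]$ as a module. The
$x$-module $R_\mu^0$ is filtered by modules $U_\kappa$ with $\bx=0$, and $U_\mu$
occurs once.

Apply Lemma \ref{separate} for the single point $0$, with $\bx$ and $\by$
interchanged. We get $\theta\in\mc Z$ acting on the modules $[U_\kappa,W_\bnu]$
by distinct numbers. A polynomial in $\theta$ splits off a direct factor of
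$\Bh/(\bla)$ whose localization is isomorphic to that of
$[U_\mu,W_\bnu]=\mc I\otimes\C[\bz]$. Comparing annihilators, we see that this
factor is $\mc A$. So $\mc A$ is finite, flat and graded, of rank $\dim\mc I$.
\end{proof}

\begin{lem}\label{eight}
We have $\dim\mc I\geq8$.
\end{lem}

\begin{proof}
The dimension is the multiplicity of $L_{(13,11,8,8,5,3)}$ in
$L_{\nu^3}\otimes L_{\nu^2}$. For $p,q,r\in\{0,1\}$ consider the tableau with
the rows
\[
1^4\,2^p\,3^{3-p-q}\,4^q,\qquad 2^{3-p}\,3^{p+q}\,4^{1+r-q}\,5^{3-r},\qquad
4^{3-r}\,5^{1+r}\,6^3.
\]
It is semistandard of shape $\nu^2$ and weight $(4,3,3,4,4,3)$. Read the rows
from the top, each from right to left. At every step the number of letters
$j+1$ exceeds the number of letters $j$ by at most $1,3,1,3,1$ for
$j=1,\dots,5$. These are the differences $\nu^3_j-\nu^3_{j+1}$. So the
Littlewood-Richardson rule counts all eight tableaux.
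\end{proof}

\subsection{Three quadrics}
Fix distinct real $z_1,z_2,z_3$. We use the following results of \cite{MTV2}.
At $\bla=0$ the Bethe algebra is diagonalizable on $\mc I$ with simple
spectrum. Substituting the eigenvalues in $\mc D$ gives a set $\Sigma$ of
$\dim\mc I$ scalar Fuchsian operators, singular only at $z_1,z_2,z_3,\infty$.
The kernel of each has a basis of polynomials of degrees $\mu_j+6-j$, and the
exponents at $z_i$ are $\nu^i_j+6-j$.

In our case the degrees are $13,\dots,18$, and the exponents are
\[
z_1:\ 0,3,7,8,12,15;\qquad z_2:\ 0,1,2,10,11,12;\qquad z_3:\ 0,2,6,8,12,14.
\]

Let $\mathbb A$ be the affine span of $\Sigma$, and let $\mathbb E$ be its space
of differences. Let $\mathbb E_d\subset\mathbb E$ consist of the operators of
order at most $6-d$, so that $\mathbb E_1=\mathbb E$ and $\mathbb E_7=0$. The
coefficients of an operator are affine functions on $\mathbb A$ and linear
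functions on $\mathbb E$. At the point $z_i$ put $t=u-z_i$, and define
polynomials $p_j(s)$ by
\[
t^6\,\mc D\,t^s=\sum_{j\geq0}p_j(s)\,t^{s+j}.
\]

\begin{lem}\label{poles}
The function $B_{ij}$ vanishes on $\mathbb E_d$ if $j-i<d$. We have
$\mathbb E=\mathbb E_4$. For $d=4,5,6$, on $\mathbb E_d$ we have
\[
B_d(u)=B_{d,2d}\prod_{i=1}^3(u-z_i)^{-o_i},
\]
where $(o_1,o_2,o_3)$ equals $(3,2,3)$, $(4,2,4)$, $(4,3,5)$, respectively.
\end{lem}

\begin{proof}
Let $\zeta=1/u$. For $\mc D\in\Sigma$, the kernel of $u^{-18}\mc Du^{18}$ has a
basis of polynomials in $\zeta$ vanishing to the orders $0,\dots,5$. So this
operator is $\zeta^{12}$ times an operator regular at $\zeta=0$. For an element
of $\mathbb E_d$, the conjugated operator is therefore a sum of terms
$\zeta^{12+m}\partial_\zeta^l$ with $m\geq0$ and $l\leq6-d$. These terms have
degree at most $-6-d$ in $u$, while $u^{-j}\partial^{6-i}$ has degree
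$-6-(j-i)$. This proves the first claim. In particular, $B_d(u)=O(u^{-2d})$ on
$\mathbb E_d$.

If $s,s+1,\dots,s+j$ are all exponents at $z_i$, then the kernel contains a
function $t^s+O(t^{s+j+1})$, and so $p_j(s)=0$. For $j=0$ there are six such
$s$. At $z_1$ there is one for $j=1$. At $z_2$ there are four for $j=1$ and two
for $j=2$.

On $\mathbb E_d$ the polynomial $p_j$ has degree at most $6-d$, and its
coefficient of $s^{6-d}$ is the coefficient of $t^{j-d}$ in $B_d$. Counting the
roots, we get the following bounds for the orders of the poles of $B_d$:
\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\\hline
z_1&0&1&2&3&4&4\\
z_2&0&1&1&2&2&3\\
z_3&0&1&2&3&4&5
\end{array}
\]
The sum of a column is less than $2d$ for $d\leq3$ and equals $2d$ for $d\geq4$.
The remaining claims follow.
\end{proof}

Consider the elements $a=B_{4,8}$, $b=B_{5,10}$, $c=B_{6,12}$ of $\mc A$. They
have degrees $4,5,6$. By Lemma \ref{poles}, they embed $\mathbb A$ in $\C^3$.
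Let $\mc U$ be the span of the functions $1,a,b,c,a^2,ab$ on $\mathbb A$.

\begin{lem}\label{quadrics}
We have $|\Sigma|=8$. Every element of $\mc A$ of degree at most $9$ agrees on
$\Sigma$ with an element of $\mc U$. The function $\alpha b^2+\beta ac$ agrees
on $\Sigma$ with an element of $\mc U$ if and only if $(\alpha,\beta)$ is a
multiple of $(z_3-z_2,\,2(z_3-z_1))$.
\end{lem}

\begin{proof}
By Lemma \ref{poles}, the generators $B_{ij}$ of degree at most $3$ are constant
on $\mathbb A$. Those of degree $4$ are affine in $a$, those of degree $5$ are
affine in $a,b$, and all are affine in $a,b,c$. This gives the second claim.

Now work at the point $z_3$, and write $z_{3i}=z_3-z_i$. Let $h_d$ be the
coefficient of $t^{1-d}$ in $B_d$. By Lemma \ref{poles},
\[
h_4=z_{31}^{-3}z_{32}^{-2}\,a+\dots,\qquad
h_5=z_{31}^{-4}z_{32}^{-2}\,b+\dots,\qquad
h_6=z_{31}^{-4}z_{32}^{-3}\,c+\dots,
\]
where the dots are affine functions of the preceding letters. Also
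\[
p_1(s)=h_6+s\,h_5+s(s-1)\,h_4+\text{a constant depending on }s.
\]

For $s=0,6,12$, both $s$ and $s+2$ are exponents. Substituting a solution
$t^s+\gamma t^{s+1}+\dots$ gives $p_1(s)+\gamma p_0(s+1)=0$ and
$p_2(s)+\gamma p_1(s+1)=0$. So the three polynomials
\[
q_s=p_1(s)p_1(s+1)-p_0(s+1)p_2(s),\qquad s=0,6,12,
\]
vanish on $\Sigma$. Here $p_0$ is constant and $p_2$ is affine on $\mathbb A$.

At a common zero of their quadratic parts, the polynomial
$h_6+sh_5+s(s-1)h_4$ has three distinct roots, so it is zero. Thus the only
common zero in $\mathbb E$ is $0$, and $|\Sigma|\leq2^{\dim\mathbb A}$ by
B\'ezout's theorem. By Lemma \ref{eight}, $\dim\mathbb A=3$, $|\Sigma|=8$, and
$q_0,q_6,q_{12}$ generate the ideal of $\Sigma$. Their quadratic parts form a
regular sequence. Hence every polynomial of degree at most two that vanishes on
$\Sigma$ is a linear combination of $q_0,q_6,q_{12}$.

Modulo $\mc U$ we have
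\[
q_s\equiv h_6^2+(2s+1)h_5h_6+(s^2+s)h_5^2+2s^2h_4h_6.
\]
Up to a factor, the only combination without $h_6^2$ and $h_5h_6$ is
\[
q_0-2q_6+q_{12}\equiv72\,(h_5^2+2h_4h_6)\equiv
72\,z_{31}^{-8}z_{32}^{-5}\,(z_{32}\,b^2+2z_{31}\,ac).
\]
This proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{nonflat}}
The elements $b^2$ and $ac$ have degree $10$. Suppose that
$\alpha b^2+\beta ac\in(z_1,z_2,z_3)\mc A$ for some $\alpha,\beta\in\C$. Then
this element is a $\C[\bz]$-linear combination of elements of degree at most
$9$. By Lemma \ref{quadrics}, $(\alpha,\beta)$ is a multiple of
$(z_3-z_2,\,2(z_3-z_1))$ for all distinct real $z_i$. So $\alpha=\beta=0$.

Assume that $\Bh$ is flat. By Lemma \ref{reduction}, $\mc A$ is graded free of
rank $8$. By the previous paragraph, it has a homogeneous basis containing
$b^2$ and $ac$. The elements $1,a,b,c,a^2,ab$ are combinations of the basis
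vectors of degree at most $9$.

The fiber of $\mc A$ at distinct real $z_i$ has dimension $8$ and maps onto the
functions on $\Sigma$. So the basis specializes to a basis of these functions.
Hence $b^2$ and $ac$ are linearly independent on $\Sigma$ modulo $\mc U$. This
contradicts Lemma \ref{quadrics}.\qed

\end{document}
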